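\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\da}{\downarrow}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}

\title{On the pointwise approximation of mean densities\\
of rectifiable random closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the mean density of a
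rectifiable random closed set to be, almost everywhere, the limit of the
normalized probabilities of hitting small balls. The condition is a lower
density bound which has to hold only in probability. It is satisfied under
the hypotheses of the weak approximation theorem of Ambrosio, Capasso and
Villa (\textit{Bernoulli} \textbf{15} (2009) 1222--1242), which settles their
problem of exchanging limit and integral. The germ-grain structure, the
regularity of the intensity and the second order assumption required by Villa
(\textit{Bernoulli} \textbf{20} (2014) 1--27) are not needed. A counterexample
shows that the weak approximation alone does not imply the pointwise one. The
same condition characterizes when Matheron's specific area exists and has its
natural value.

\medskip\noindent
\textit{Keywords:} mean density; Minkowski content; random measure;
rectifiability; specific area.
\end{abstract}

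\section{Introduction}

A \emph{random closed set} $\Theta$ in $\R^d$ is a random element of the space
of closed subsets of $\R^d$, endowed with the Borel $\sigma$-algebra of the
Fell topology \cite{matheron}. Throughout, $1\le n\le d-1$ is an integer and
$m:=d-n$. Suppose that $\Theta$ is a.s.\ countably $\h^n$-rectifiable and that
the measure $\E[\h^n(\Theta\cap\cdot)]$ is locally finite. The density
$\lambda$ of the absolutely continuous part of this measure is the \emph{mean
density} of $\Theta$. One would like to recover it from the functions
\[
p_r(x):=\frac{\pr(x\in\Theta_{\oplus r})}{b_m r^m},
\]
where $\Theta_{\oplus r}$ is the closed $r$-neighbourhood of $\Theta$ and $b_m$
is the volume of the unit ball of $\R^m$.

Ambrosio, Capasso and Villa \cite[Theorem 4]{ACV} assumed a lower density bound
on the realizations, which is condition (P) of Section \ref{secass}. When the
mean measure is absolutely continuous, they obtained the weak formula
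\begin{equation}\label{weak}
\lim_{r\da0}\int_A p_r(x)\,\D x=\int_A\lambda(x)\,\D x
\end{equation}
for bounded Borel sets $A$ with negligible boundary. They asked
\cite[Remark 8]{ACV} whether limit and integral can be exchanged, so that
\begin{equation}\label{aim}
\lim_{r\da0}p_r(x)=\lambda(x)
\end{equation}
for almost every $x$. An older question of Matheron \cite[p.~50]{matheron}
concerns sets which may have positive volume. It asks for the existence and the
value of the \emph{specific area}
\begin{equation}\label{specific}
\sigma_\Theta(x):=\lim_{r\da0}
\frac{\pr(x\in\Theta_{\oplus r}\setminus\Theta)}{r}.
\end{equation}

Villa answered both questions for a class of Boolean models \cite{V10}. In
\cite[Theorem 7]{V14} she proved \eqref{aim} for germ-grain models under three
assumptions. Assumption (A1) is a lower density bound on the grains. Assumption
(A2) asks the intensity to be locally bounded, with an integrable bound, and
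continuous outside an $\h^n$-null set. Assumption (A3) asks the same of the
density of the second factorial moment measure. The specific area is obtained
in \cite{V14} for one-grain sets and for Boolean models.

Related work treats the resulting estimators \cite{CCV}, contact distributions
for convex grains \cite{HL} and for stationary sets of finite perimeter
\cite{KR}, and the mean perimeter density of germ-grain models by means of the
covariogram \cite{V23}. For deterministic sets, Fry\v{s} \cite{Frys} has
recently computed the anisotropic Minkowski content in every codimension. To
our knowledge, the question of \cite{ACV} has remained open in the generality
in which it was posed.

Our aim is to determine exactly when \eqref{aim} holds, with no model for
$\Theta$. We show that $\liminf_{r\da0}p_r\ge\lambda$ a.e.\ in all cases, and
that \eqref{aim} holds a.e.\ if and only if there is a random measure
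$\eta\ll\h^n$, with locally finite mean, such that
\[
\pr\bigl(x\in\Theta_{\oplus r},\ \eta(B_{2r}(x))<r^n\bigr)=o(r^m)
\qquad\text{for a.e. }x
\]
(Theorem \ref{main}). The question of \cite{ACV} therefore has a positive
answer under the original hypotheses (Corollary \ref{corACV}). In
\cite[Theorem 7]{V14}, assumption (A3) and the continuity in (A2) can be
dropped. In addition, either the boundedness in (A2) can be weakened to local
integrability, or (A1) can be weakened to a condition on the mean Minkowski
content of the grains which is necessary already for stationary Boolean models
(Corollary \ref{corgg}). These last two steps cannot be taken together, because
\eqref{weak} alone does not imply \eqref{aim} (Theorem \ref{counter}). Theorem
\ref{thsigma} gives the corresponding characterization for the specific area.

The proof rescales the law of $\Theta$ around a fixed point of $\R^d$. To pass
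from typical points of the realizations to typical points of $\R^d$, we
differentiate the mean measure of the points which are not yet regular at a
given scale. This idea is taken from the work of Cheeger and Kleiner \cite{CK}
on measures on sets of finite perimeter. A further step is needed here, since a
piece of $\Theta$ with no mass at all can still hit a ball.

Section \ref{sec2} collects the background. Section \ref{sec3} contains the
main theorem, its consequences and the counterexample. Section \ref{sec4}
treats the specific area and the spherical contact distribution function.

\section{Preliminaries and notation}\label{sec2}

\subsection{Rectifiable sets and Minkowski content}

We write $|A|$ for Lebesgue measure, to which ``a.e.\ $x$'' always refers.
The closed and the open ball are $B_r(x)$ and $U_r(x)$, and the centre is
omitted when it is the origin. The restriction of a measure $\eta$ to $A$ is
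$\eta|_A$. The space $\M$ of Radon measures on $\R^d$ carries the vague
topology, for which it is Polish. For $\Lambda\in\M$, the limit
$\Der\Lambda(x):=\lim_{r\da0}\Lambda(B_r(x))/(b_dr^d)$ exists and is finite
a.e., and it is the density of the absolutely continuous part of $\Lambda$.

For a closed set $A$, let $A^t$ be the set of points at which $A$ has Lebesgue
density $t$, and let $\partial^*A:=\R^d\setminus(A^0\cup A^1)$. The set
$A\setminus A^1$ is Lebesgue negligible and is contained in $\partial A$. It is
the disjoint union of $\partial^*A$ and $A\cap A^0$.

A set is \emph{countably $\h^n$-rectifiable} if countably many Lipschitz images
of $\R^n$ cover it up to an $\h^n$-null set. We use three classical facts.
\begin{itemize}
\item[(F1)] If $S$ is a countably $\h^n$-rectifiable Borel set of locally
finite $\h^n$-measure, then for $\h^n$-a.e.\ $y\in S$ there is an
$n$-dimensional subspace $T$ such that $\h^n|_{(S-y)/r}\to\h^n|_T$ in $\M$ as
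$r\da0$ \cite[Theorem 2.83]{AFP}.

\item[(F2)] The set $A$ has locally finite perimeter if and only if
$\h^{d-1}|_{\partial^*A}$ is locally finite, and this is then the perimeter
measure. In that case $\partial^*A$ is countably $\h^{d-1}$-rectifiable. At
$\h^{d-1}$-a.e.\ $y\in\partial^*A$, the sets $(A-y)/r$ converge locally in
measure to a half-space bounded by the tangent plane of (F1). For every open
ball $U$,
\begin{equation}\label{iso}
\min\{|U\cap A|,|U\setminus A|\}\le
\bigl(\kappa\,\h^{d-1}(\partial^*A\cap U)\bigr)^{d/(d-1)},
\end{equation}
where $\kappa$ depends only on $d$. See \cite[Sections 3.4 and 3.5]{AFP} and
\cite[4.5.11]{Fed}.

\item[(F3)] Let $S$ be compact and countably $\h^n$-rectifiable, and let
$\eta\ll\h^n$ be a finite measure with $\eta(B_r(y))\ge r^n$ for $y\in S$ and
$r\in(0,1)$. Then $|S_{\oplus r}|/(b_mr^m)\to\h^n(S)$ as $r\da0$
\cite[Theorem 2.104]{AFP}. For $r<2$ this ratio is at most a dimensional
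constant times $\eta(\R^d)$ \cite[Lemma 7]{ACV}.
\end{itemize}

\subsection{Random measures and point processes}\label{secpp}

The probability space $(\Omega,\mathfrak F,\pr)$ is complete, so the measurable
projection and selection theorems apply \cite[Chapter III]{CV}. Let
$S\subset\Omega\times\R^d$ be measurable, with countably $\h^n$-rectifiable
sections. Then $\omega\mapsto\h^n(S(\omega))$ is measurable. Indeed, by
Crofton's formula \cite[3.2.26]{Fed} it is an integral over $m$-flats $E$ of
$\#(S(\omega)\cap E)$, and the set of $(\omega,E)$ where this number is at
least $k$ is the projection of a measurable set.

We call a random measure $\eta$ \emph{integrable} if $\E\eta$ is locally
finite. For measurable $N\subset\Omega\times\R^d$, the restriction of
$\eta(\omega)$ to the section $N(\omega)$ is denoted by $\eta|_N$.

\begin{lemma}\label{bad}
Let $\eta$ be an integrable random measure, and let $N_1\supset N_2\supset\cdots$
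be measurable subsets of $\Omega\times\R^d$ with $\eta(\bigcap_kN_k(\omega))=0$
a.s. Then $\Der\E[\eta|_{N_k}](x)\da0$ as $k\to\infty$, for a.e.\ $x$.
\end{lemma}

\begin{proof}
The densities decrease with $k$. Their integrals over a compact set $K$ are at
most $\E[\eta|_{N_k}(K)]$, which tends to $0$ by dominated convergence.
\end{proof}

A \emph{germ-grain model} is a set
$\Theta=\bigcup_{(y,s)\in\Phi}(y+Z(s))$. Here $\Phi$ is a marked point process
in $\R^d$ with distinct germs $y$ and with marks $s$ in a Polish space $\K$.
The grain $Z(s)$ is compact and depends measurably on $s$, and a.s.\ each
compact set meets only finitely many of the sets $y+Z(s)$. As in \cite{V14}, we
take the intensity measure of $\Phi$ to be $f(y,s)\,\D y\,Q(\D s)$. For explicit
formulas, and only for these, we also suppose that the second factorial moment
measure has the form
\begin{equation}\label{nu2}
g(y,s,y',s')\,\D y\,\D y'\,Q_{[2]}(\D(s,s'))
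\end{equation}
with an arbitrary measurable $g\ge0$. For Campbell's formula and Palm
distributions we refer to \cite{DVJ}.

\section{Mean densities of lower dimensional random closed sets}\label{sec3}

\subsection{Assumptions}\label{secass}

The auxiliary results of this section are also needed in Section \ref{sec4}, so
we state them for both kinds of sets. Put
\[
\Gamma:=\Theta\setminus\Theta^1,\qquad \mu:=\h^n|_\Gamma,\qquad
\lambda:=\Der\E\mu .
\]
If $|\Theta|=0$, then $\Gamma=\partial\Theta=\Theta$, and $\lambda$ is the mean
density. Our standing assumption is the following.
\begin{itemize}
\item[(H)] The set $\Gamma$ is a.s.\ countably $\h^n$-rectifiable, $\mu$ is
integrable, and either $|\Theta|=0$ a.s.\ or $n=d-1$.
\end{itemize}
For a Borel set $W\subset\R^d$ we consider two conditions.
\begin{itemize}
\item[(D)] There are $L\ge1$ and an integrable random measure $\eta$, with
$\eta|_\Gamma\ll\h^n$ a.s., such that for a.e.\ $x\in W$
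\[
\lim_{c\da0}\,\limsup_{r\da0}\,r^{-m}\,
\pr\bigl(x\in\Theta_{\oplus r}\setminus\Theta,\ \eta(B_{Lr}(x))<cr^n\bigr)=0 .
\]
\item[(D$_0$)] For a.e.\ $x\in W$,
$\ \pr\bigl(x\in\Theta_{\oplus r}\setminus\Theta,\
\mu(B_{2r}(x))\le b_nr^n\bigr)=o(r^m)$.
\end{itemize}
Clearly (D$_0$) implies (D). We shall see that they are equivalent, but the
freedom in the choice of $\eta$ makes (D) easier to verify. When $|\Theta|=0$
a.s., Fubini's theorem gives $\pr(x\in\Theta)=0$ for a.e.\ $x$, so that
$\Theta_{\oplus r}\setminus\Theta$ may be replaced by $\Theta_{\oplus r}$.

Up to the normalization of $\eta$, the hypothesis of \cite[Theorem 4]{ACV} is
the following pathwise condition.
\begin{itemize}
\item[(P)] For every compact $K$ there is a random variable $Y$ with
$\E Y<\infty$ such that, for almost every $\omega$, some measure $\eta\ll\h^n$
satisfies
\begin{equation}\label{path}
\eta(\R^d)\le Y(\omega),\qquad
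\eta(B_r(y))\ge r^n\quad\forall y\in\partial\Theta(\omega)\cap K,\
\forall r\in(0,1).
\end{equation}
\end{itemize}
No measurable dependence of $\eta$ on $\omega$ is required in (P).

\begin{lemma}\label{select}
Conditions {\rm(H)} and {\rm(P)} imply {\rm(D)} on every bounded Borel set $W$.
\end{lemma}

\begin{proof}
Take $K\supset W_{\oplus1}$, and consider the set of pairs
$(\omega,\eta)\in\Omega\times\M$ which satisfy \eqref{path} and
$\eta|_{\Gamma(\omega)}\ll\h^n$. We check that it is measurable. Since
$(y,r)\mapsto\eta(B_r(y))$ is upper semicontinuous, it suffices to test
\eqref{path} for rational $r$ and along a dense sequence of measurable
selections of $\partial\Theta\cap K$. By the Besicovitch derivation theorem,
$\eta|_\Gamma\ll\h^n$ holds if and only if $\eta$-a.e.\ $y\in\Gamma$ satisfies,
for some $l\in\mathbb N$,
\begin{equation}\label{ratio}
\eta(B_t(y))\le l\,\mu(B_t(y))\qquad\forall t\in(0,1/l).
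\end{equation}
Rational $t$ suffice here as well, so \eqref{ratio} is a measurable condition
on $(\omega,\eta,y)$.

Almost all $\omega$-sections of our set are non-empty, so it has a measurable
selection $\eta$, which is integrable. Let $x\in W$ belong to
$\Theta_{\oplus r}\setminus\Theta$, with $r<1$. A point of $\Theta$ nearest to
$x$ lies in $\partial\Theta\cap K$, and hence $\eta(B_{2r}(x))\ge r^n$. The
event in (D) is thus null for $L=2$ and $c\le1$.
\end{proof}

\subsection{Main theorem and related results}

We first describe the law of $\Theta$ near a typical point. Define
\[
\mu_{x,r}:=\h^n|_{(\Gamma-x)/r},\qquad \rho_{x,r}:=\h^d|_{(\Theta-x)/r},\qquad
\xi_{x,r}:=(\mu_{x,r},\rho_{x,r})\in\M^2 .
\]
Write $\xi+z$ for the translate of a pair of measures by $z\in\R^d$. This
operation is jointly continuous, and $\xi_{x,r}=\xi_{y,r}+(y-x)/r$.

Let $\T\subset\M^2$ be the compact set of pairs $\tau=(\h^n|_T,\h^d|_H)$, where
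$T=T(\tau)$ is an $n$-dimensional subspace and $H$ is either empty or, when
$n=d-1$, a half-space bounded by $T$. Under (H), facts (F1) and (F2) show that
a.s., for $\mu$-a.e.\ $y$, the pair $\xi_{y,r}$ converges to some
$\tau_y\in\T$ as $r\da0$. The limit is jointly measurable in $(\omega,y)$.
Disintegrate the mean measure of $(y,\tau_y)$ as
\[
\E\bigl[\mu\{y\in A:\tau_y\in\mathcal S\}\bigr]
=\int_A\pi_y(\mathcal S)\,\E\mu(\D y),
\]
with a probability kernel $\pi$, and set $\hat\lambda_x:=\lambda(x)\pi_x$. Then,
for a.e.\ $x$ and all $\Psi\in C_c(\R^d\times\T)$,
\begin{equation}\label{leb}
\lim_{r\da0}r^{-d}\,\E\int\Psi\Bigl(\frac{y-x}r,\tau_y\Bigr)\mu(\D y)
=\int_\T\int_{\R^d}\Psi(z,\tau)\,\D z\,\hat\lambda_x(\D\tau).
\end{equation}
For $\Psi(z,\tau)=\psi(z)G(\tau)$, with $G$ in a countable dense subset of
$C(\T)$, this is Lebesgue's differentiation theorem for the measure
$\pi_y(G)\,\E\mu(\D y)$. The general case follows by uniform approximation.

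Finally, we define a measure on $\M^2$ by
\[
\Pi_x(\mathcal S):=\int_\T
\h^m\{u\in T(\tau)^\perp:\tau+u\in\mathcal S\}\,\hat\lambda_x(\D\tau).
\]
A generic element of $\M^2$ will be written $(\nu,\rho)$.

\begin{proposition}\label{blow}
Under {\rm(H)}, the following statements hold for a.e.\ $x$.
\begin{itemize}
\item[\rm(a)] For every open $\mathcal G\subset\M^2$,
$\ \liminf_{r\da0}r^{-m}\pr(\xi_{x,r}\in\mathcal G)\ge\Pi_x(\mathcal G)$.
\item[\rm(b)] For every closed $\mathcal F\subset\M^2$ which is contained in
$\{\nu(B_R)\ge c\}$ for some $R,c>0$,
$\ \limsup_{r\da0}r^{-m}\pr(\xi_{x,r}\in\mathcal F)\le\Pi_x(\mathcal F)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathsf d$ be a metric for $\M^2$, and let $N_{j,k}$ be the set of
$(\omega,y)$ such that $\mathsf d(\xi_{y,t},\tau_y)>1/j$ for some $t<1/k$. By
Lemma \ref{bad}, a.e.\ $x$ satisfies
$\inf_k\Der\E[\mu|_{N_{j,k}}](x)=0$ for all $j$. Fix such an $x$ at which
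\eqref{leb} holds and $\lambda(x)<\infty$.

Let $0\le\psi\in C_c(\R^d)$, and let $G$ be bounded and continuous on $\M^2$.
With $z=(y-x)/r$ we have
\begin{equation}\label{bias}
r^{-m}\,\E[\mu_{x,r}(\psi)G(\xi_{x,r})]
=r^{-d}\,\E\int\psi(z)\,G(\xi_{y,r}+z)\,\mu(\D y).
\end{equation}
Given $\varepsilon>0$, the compactness of $\T\times\operatorname{supp}\psi$
provides $j$ such that $|G(\xi+z)-G(\tau+z)|\le\varepsilon$ whenever
$\tau\in\T$, $z\in\operatorname{supp}\psi$ and $\mathsf d(\xi,\tau)\le1/j$.
Replace $\xi_{y,r}$ by $\tau_y$ in \eqref{bias}. For every $k$, the upper limit
of the resulting error is at most
\[
\mathrm{const}(\psi)\,
\bigl(\varepsilon\lambda(x)+2\|G\|_\infty\Der\E[\mu|_{N_{j,k}}](x)\bigr).
\]
So the error tends to $0$, and by \eqref{leb} the quantity \eqref{bias} tends to
\[
\int_\T\int_{\R^d}\psi(z)G(\tau+z)\,\D z\,\hat\lambda_x(\D\tau)
=\int\nu(\psi)\,G(\nu,\rho)\,\Pi_x(\D(\nu,\rho)).
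\]
For this equality, write $z=u+v$ with $u\in T^\perp$ and $v\in T$, and note
that $\tau+v=\tau$.

We have shown that the finite measures
$\nu(\psi)\,r^{-m}\pr(\xi_{x,r}\in\D(\nu,\rho))$ converge weakly to
$\nu(\psi)\,\Pi_x(\D(\nu,\rho))$. To get (a), apply the portmanteau theorem to
the non-negative lower semicontinuous function
$\1_{\mathcal G\cap\{\nu(\psi)>0\}}/\nu(\psi)$, and let $\psi\uparrow1$. To get
(b), take $\psi\ge\1_{B_R}$ and use the bounded upper semicontinuous function
$\1_{\mathcal F}/\max\{c,\nu(\psi)\}$.
\end{proof}

Proposition \ref{blow} gives no upper bound for the realizations which come
close to $x$ but have very little mass there. The next lemma deals with them.

\begin{lemma}\label{dust}
Assume {\rm(H)}, and {\rm(D)} on $W$. Then a.e.\ $x\in W$ has the following
property. For every compact $C\subset\R^d$ and all $\delta,\varepsilon>0$ there
is $c>0$ such that the events
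\[
\mathcal A_r:=\bigl\{\Theta\cap(x+rC)\ne\varnothing,\
\mu_{x,r}(C_{\oplus\delta})\le c,\ \rho_{x,r}(C_{\oplus\delta})\le c\bigr\}
\]
satisfy $\limsup_{r\da0}r^{-m}\pr(\mathcal A_r)\le\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Choice of $x$.} Let $\eta$ and $L$ be as in (D), and put
\begin{align*}
\mathcal N(x',t,k)&:=\{x'\in\Theta_{\oplus t}\setminus\Theta,\
\eta(B_{Lt}(x'))<t^n/k\},\\
E_{j,k}&:=\{x'\in W:\pr(\mathcal N(x',t,k))\le t^m/j\ \ \forall t\in(0,1/k)\}.
\end{align*}
The sets $E_{j,k}$ are Lebesgue measurable by the projection theorem. For fixed
$j$ they increase with $k$ and, by (D), cover almost all of $W$. Hence a.e.\
$x\in W$ is, for every $j$, a density point of some $E_{j,k}$.

Let $N_l$ be the set of $(\omega,y)$ which have none of the following three
properties:
\begin{itemize}
\item[($\alpha$)] $\operatorname{dist}(y,\Theta)>1/l$;
\item[($\beta$)] $|\Theta\cap B_t(y)|\ge b_dt^d/2$ for all $t\in(0,1/l)$;
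\item[($\gamma$)] $\eta(B_t(y))\le l\,\mu(B_t(y))$ for all $t\in(0,1/l)$.
\end{itemize}
The sets $N_l$ decrease. Each point outside $\Theta$ eventually satisfies
($\alpha$), and each point of $\Theta^1$ eventually satisfies ($\beta$). As in
\eqref{ratio}, $\eta$-a.e.\ point of $\Gamma$ eventually satisfies ($\gamma$).
By Lemma \ref{bad}, the measures $\Lambda_l:=\E[\eta|_{N_l}]$ satisfy
$\Der\Lambda_l(x)\to0$ for a.e.\ $x$. We fix $x$ with this property and with
the density property above.

\emph{Choice of the constants.} Let $C_{\oplus\delta}\subset B_R$ and
$a:=\delta/(4L)$. Choose $j$ with $2R^da^{-n}/j\le\varepsilon/2$. Then choose
$k$ such that $x$ is a density point of $E:=E_{j,k}$, and $l$ such that
$kb_dR^da^{-n}\Der\Lambda_l(x)\le\varepsilon/2$. Finally take
\[
0<c<\min\{b_da^d/4,\ a^n/(kl)\}.
\]
Put $t:=ar$, and let $r$ be so small that $t<1/k$, $\delta r<1/l$ and
$|B_{Rr}(x)\setminus E|\le b_dt^d/4$.

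\emph{The estimate.} Suppose that $\mathcal A_r$ occurs, and pick
$w\in\Theta\cap(x+rC)$. The ball $B_{4Lt}(w)=B_{\delta r}(w)$ lies in
$x+rC_{\oplus\delta}\subset B_{Rr}(x)$, so
\begin{equation}\label{small}
|\Theta\cap B_{4Lt}(w)|<b_dt^d/4,\qquad \mu(B_{4Lt}(w))<t^n/(kl).
\end{equation}
Therefore $V:=(B_t(w)\cap E)\setminus\Theta$ has volume at least $b_dt^d/2$.
Also, $V\subset\Theta_{\oplus t}\setminus\Theta$. There are two cases.

In the first case, $\mathcal N(x',t,k)$ occurs for all $x'\in V$. Then
\[
\int_{E\cap B_{Rr}(x)}\1_{\mathcal N(x',t,k)}\,\D x'\ge b_dt^d/2 .
\]
By Markov's inequality and the definition of $E$, this has probability at most
$2(R/a)^dt^m/j\le\varepsilon r^m/2$.

In the second case, $\eta(B_{Lt}(x'))\ge t^n/k$ for some $x'\in V$. Let
$y\in B_{Lt}(x')$, so that
$B_{Lt}(x')\subset B_{2Lt}(y)\subset B_{4Lt}(w)$. Property ($\alpha$) fails at
$y$, because $|y-w|<1/l$. By \eqref{small}, property ($\beta$) fails at radius
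$t$, and ($\gamma$) fails at radius $2Lt$. Thus
$B_{Lt}(x')\subset N_l(\omega)$, and $\eta|_{N_l}(B_{Rr}(x))\ge t^n/k$. By
Markov's inequality, this has probability at most
\[
kt^{-n}\Lambda_l(B_{Rr}(x))\le(\varepsilon/2+o(1))\,r^m .\qedhere
\]
\end{proof}

We can now prove the main theorem. A \emph{convex body} will be a compact
convex set with the origin in its interior. For a convex body $C$, put
\[
\lambda_C(x):=\int_\T\h^m\bigl(C|T(\tau)^\perp\bigr)\,\hat\lambda_x(\D\tau),
\]
where $C|T^\perp$ is the orthogonal projection of $C$ onto $T^\perp$. In
particular, $\lambda_{B_1}=b_m\lambda$.

\begin{theorem}\label{main}
Let $\Theta$ be a countably $\h^n$-rectifiable random closed set such that
$\E[\h^n(\Theta\cap\cdot)]$ is locally finite. Then
$\liminf_{r\da0}p_r(x)\ge\lambda(x)$ for a.e.\ $x$. For every Borel set $W$ the
following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\lim_{r\da0}p_r(x)=\lambda(x)$ for a.e.\ $x\in W$.
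\item[\rm(ii)] Condition {\rm(D$_0$)} holds on $W$.
\item[\rm(iii)] Condition {\rm(D)} holds on $W$.
\item[\rm(iv)] For a.e.\ $x\in W$, every convex body $C$ satisfies
\begin{equation}\label{aniso}
\lim_{r\da0}r^{-m}\,\pr\bigl(\Theta\cap(x+rC)\neq\varnothing\bigr)=\lambda_C(x).
\end{equation}
\item[\rm(v)] Some convex body $C$ satisfies \eqref{aniso} for a.e.\ $x\in W$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $C$ be a convex body with $B_a\subset C\subset B_R$, $a>0$. An $n$-flat
which meets $\operatorname{int}C$ has $\h^n$-measure greater than $b_n$ in
$U_{R+1}$. Moreover, the projections of $C$ and of $\operatorname{int}C$ have
the same $\h^m$-measure. Hence the open set
$\mathcal G:=\{\nu(\operatorname{int}C)>0,\ \nu(U_{R+1})>b_n\}$ has
$\Pi_x(\mathcal G)=\lambda_C(x)$. Proposition \ref{blow}(a) gives, outside a
null set which does not depend on $C$,
\begin{equation}\label{lower}
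\liminf_{r\da0}r^{-m}\,\pr\bigl(\Theta\cap(x+rC)\ne\varnothing,\
\mu(B_{(R+1)r}(x))>b_nr^n\bigr)\ge\lambda_C(x).
\end{equation}
With $C=B_1$ this proves the first assertion.

If \eqref{aniso} also holds at $x$, then subtracting \eqref{lower} gives
\[
\pr\bigl(x\in\Theta_{\oplus ar},\ \mu(B_{(R+1)r}(x))\le b_nr^n\bigr)=o(r^m).
\]
With $C=B_1$ and $a=R=1$, this shows that (i) implies (ii). For general $C$ it
shows that (v) implies (iii), with $\eta=\mu$ and $L=(R+1)/a$. Clearly (ii)
implies (iii), and (iv) implies both (i) and (v).

It remains to deduce (iv) from (iii). Let $x$ be as in Proposition \ref{blow}
and Lemma \ref{dust}. Given $C$, $\delta$ and $\varepsilon$, take $c$ from the
lemma. Since $\rho_{x,r}=0$,
\[
\pr\bigl(\Theta\cap(x+rC)\ne\varnothing\bigr)\le
\pr(\mathcal A_r)+\pr\bigl(\mu_{x,r}(C_{\oplus\delta})\ge c\bigr).
\]
The set $\{\nu(C_{\oplus\delta})\ge c\}$ is closed, and its $\Pi_x$-measure is
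at most $\lambda_{C_{\oplus\delta}}(x)$. By Proposition \ref{blow}(b), the upper
limit in \eqref{aniso} is at most $\varepsilon+\lambda_{C_{\oplus\delta}}(x)$.
This tends to $\lambda_C(x)$ as $\varepsilon,\delta\da0$, and \eqref{lower}
gives the opposite inequality.
\end{proof}

The equivalence of (iv) and (v) is a pointwise, stochastic counterpart of a
deterministic theorem of Fry\v{s} \cite{Frys}; see also \cite{CLL}.

\subsection{Corollaries and remarks}

We begin with the problem of \cite[Remark 8]{ACV}.

\begin{corollary}\label{corACV}
If $\Theta$ is as in Theorem \ref{main} and satisfies {\rm(P)}, then
\eqref{aim} holds for a.e.\ $x\in\R^d$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{select} and Theorem \ref{main} with $W=B_R$, $R\in\mathbb N$.
\end{proof}

Next comes a pointwise, stochastic version of Federer's theorem on the
Minkowski content of Lipschitz images \cite[3.2.39]{Fed}. The parametrization
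may be degenerate and need not be injective.

\begin{corollary}\label{corLip}
Let $F\colon\R^n\to\R^d$ be a random Lipschitz map with
$\E[(\operatorname{Lip}F)^n]<\infty$. Then every random closed set
$\Theta\subset F([0,1]^n)$ satisfies \eqref{aim} for a.e.\ $x$.
\end{corollary}

\begin{proof}
Condition (H) is clear. Let $\eta$ be $(1+\operatorname{Lip}F)^n$ times the
image under $F$ of Lebesgue measure on $(-1,2)^n$. Then $\eta$ is integrable,
and $\eta(B_r(y))\ge b_nr^n$ for $y\in\Theta$ and $r<1$. Write
$\eta=\eta_1+\eta_2$, where $\eta_1$ comes from the points at which $\nabla F$
has rank $n$ and $\eta_2$ from those at which it has smaller rank. The area
formula gives $\eta_1\ll\h^n$.

Let $u\in(-1,2)^n$ be a point of differentiability where the rank is smaller
than $n$. The set $\{v:|\nabla F(u)v|<1\}$ has infinite measure, and each of its
points satisfies $F(u+tv)\in B_t(F(u))$ for small $t$. By Fatou's lemma,
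$t^{-n}\eta(B_t(y))\to\infty$ for $\eta_2$-a.e.\ $y$. So, for each $j$, Lemma
\ref{bad} applies to $\eta_2$ and the sets
\[
N_{j,k}:=\{(\omega,y):\eta(B_t(y))<jt^n\text{ for some }t<1/k\}.
\]
For $r<1/k$, either $B_{2r}(x)\subset N_{j,k}(\omega)$ or
$\eta(B_{3r}(x))\ge jr^n$. Markov's inequality gives
\[
\limsup_{r\da0}r^{-m}\pr\bigl(\eta_2(B_{2r}(x))\ge b_nr^n/2\bigr)\le
\mathrm{const}(d)\Bigl(\Der\E[\eta_2|_{N_{j,k}}](x)+\frac{\Der\E\eta(x)}j\Bigr).
\]
Letting $k\to\infty$ and then $j\to\infty$, we see that the left side vanishes
a.e. Hence (D) holds on $\R^d$ with $\eta_1$ and $L=2$.
\end{proof}

\begin{corollary}[Germ-grain models]\label{corgg}
Let $\Theta$ be a germ-grain model with countably $\h^n$-rectifiable grains.
Assume one of the following two conditions.
\begin{itemize}
\item[\rm(a)] There are Radon measures $\eta_s\ll\h^n$, measurable in $s$, with
$\eta_s(B_r(z))\ge r^n$ for $z\in Z(s)$ and $r\in(0,1)$, such that
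\[
\int_\K\int_{\R^d}\eta_s(K-y)f(y,s)\,\D y\,Q(\D s)<\infty
\qquad\text{for every compact }K .
\]
\item[\rm(b)] For every compact $K$ there is a measurable
$h_K\colon\K\to[0,\infty)$ such that $f(y,s)\le h_K(s)$ whenever $y+Z(s)$ meets
$K$, and
\begin{equation}\label{meanMink}
\lim_{r\da0}\int_\K h_K(s)\frac{|Z(s)_{\oplus r}|}{b_mr^m}\,Q(\D s)
=\int_\K h_K(s)\,\h^n(Z(s))\,Q(\D s)<\infty .
\end{equation}
\end{itemize}
Then \eqref{aim} holds for a.e.\ $x$. If, in addition, the second factorial
moment measure has the form \eqref{nu2}, then
\begin{equation}\label{explicit}
\lambda(x)=\int_\K\int_{Z(s)}f(x-z,s)\,\h^n(\D z)\,Q(\D s)
\qquad\text{for a.e. }x .
\end{equation}
\end{corollary}

\begin{proof}
In case (a), the random measure $\eta:=\sum_{(y,s)\in\Phi}\eta_s(\cdot-y)$ is
integrable by Campbell's formula. It satisfies $\eta(B_r(z))\ge r^n$ for
$z\in\Theta$ and $r<1$. This gives $\mu\le b_n\eta$ by
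\cite[Theorem 2.56]{AFP}, hence (H), and it gives (D) with $L=2$.

In case (b), Campbell's formula gives
$\E\mu(K)\le|K|\int h_K(s)\h^n(Z(s))\,Q(\D s)$, so (H) holds. For a compact,
countably $\h^n$-rectifiable set $Z$ with $\h^n(Z)<\infty$, put
\[
S_r(Z):=\{z\in Z_{\oplus r}:\h^n(Z\cap B_{2r}(z))\le b_nr^n\}.
\]
Apply \eqref{lower}, with $C=B_1$ and $R=1$, to the random set $X+Z$, where $X$
is uniform on a large ball. At points $x$ near the centre of that ball it reads
\[
\liminf_{r\da0}\frac{|Z_{\oplus r}\setminus S_r(Z)|}{b_mr^m}\ge\h^n(Z).
\]
By Fatou's lemma and \eqref{meanMink},
\[
\int_\K h_K(s)\,|S_r(Z(s))|\,Q(\D s)=o(r^m).
\]
On the event in (D$_0$), some $(y,s)\in\Phi$ satisfies $x-y\in S_r(Z(s))$. For
$r\le1$ and $K=B_1(x)$, Campbell's formula bounds the probability of this by
the last integral. So (D$_0$) holds.

For the last assertion, Tonelli's theorem gives, for fixed $s,y',s'$,
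\[
\int_{\R^d}\h^n\bigl((y+Z(s))\cap(y'+Z(s'))\bigr)\,\D y
=\int_{y'+Z(s')}|z-Z(s)|\,\h^n(\D z)=0 .
\]
Under \eqref{nu2}, distinct grains therefore meet a.s.\ in $\h^n$-null sets, as
in \cite[Lemma 3]{V14}. Thus $\mu=\sum_{(y,s)\in\Phi}\h^n|_{y+Z(s)}$, and
Campbell's formula gives \eqref{explicit}.
\end{proof}

\begin{remark}
Assumptions (A1) and (A2) of \cite{V14} imply each of (a) and (b). In the
notation of that paper, (a) holds with
$\eta_s=\gamma^{-1}\h^n|_{\Xi(s)\cap Z(s)_{\oplus1}}$. Condition (b) holds with
$h_K=\widetilde\xi_K$, by (F3) and dominated convergence.

For a stationary Boolean model with $f\equiv1$ and finite mean grain measure,
we have $\pr(x\in\Theta_{\oplus r})=1-\exp(-\int|Z(s)_{\oplus r}|\,Q(\D s))$.
In that case \eqref{meanMink} with $h_K\equiv1$ is also necessary for
\eqref{aim}.
\end{remark}

\begin{remark}
The estimator of \cite[Corollary 13]{V14} is the empirical version of
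$p_{R_N}(x)$, based on $N$ independent copies of $\Theta$. It has mean
$p_{R_N}(x)$ and variance at most $p_{R_N}(x)/(Nb_mR_N^m)$. If $R_N\to0$ and
$NR_N^m\to\infty$, it is therefore consistent at a.e.\ $x\in W$ for every set
as in Theorem \ref{main} which satisfies (D) on $W$.
\end{remark}

One might hope that the weak formula \eqref{weak} implies \eqref{aim} with no
further hypothesis. It does determine the lower limit, but it gives no control
of the upper limit. Write $y=(y',y'')\in\R^n\times\R^m$.

\begin{theorem}\label{counter}
\begin{itemize}
\item[\rm(a)] Let $\Theta$ be as in Theorem \ref{main}, and let \eqref{weak}
hold for a bounded Borel set $A$. Then $p_r\to\lambda$ in $L^1(A)$, and
$\liminf_{r\da0}p_r=\lambda$ a.e.\ in $A$.
\item[\rm(b)] Let $\phi\colon(0,\infty)\to[1,\infty)$ be non-increasing and
unbounded, with $\phi(|y'|)$ locally integrable on $\R^n$. Let $X$ be a random
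vector with density $f(y)=c_\phi\,\phi(|y'|)\1_{[-2,2]^d}(y)$. There is a
compact, countably $\h^n$-rectifiable set $Z$ with
\[
\lim_{r\da0}\frac{|Z_{\oplus r}|}{b_mr^m}=\h^n(Z)=1
\]
such that $\Theta=X+Z$ has bounded mean density and satisfies \eqref{weak} for
every bounded Borel set $A$, while
\[
\limsup_{r\da0}p_r(x)=\infty\qquad\text{for every }x\in[0,1]^d .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{main} and dominated convergence,
$\int_A(\lambda-p_r)^+\to0$. Hence
\[
\int_A|p_r-\lambda|=\int_A(p_r-\lambda)+2\int_A(\lambda-p_r)^+\to0 .
\]
A subsequence then converges a.e.\ in $A$, so $\liminf p_r\le\lambda$ a.e.\ in
$A$. Theorem \ref{main} gives the opposite inequality.

(b) \emph{Construction.} List the closed dyadic subcubes of $[0,1]^n$,
generation by generation, as $I_1,I_2,\dots$. Let $z_k$ be the centre and
$\ell_k$ the diameter of $I_k$, and put
$\varepsilon_k:=\phi(2\ell_k)^{-1/2}$, so that $\varepsilon_k\to0$. Starting
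from $r_0=1$, choose $r_k>0$ so small that
$s_k:=(\varepsilon_kr_k^m)^{1/d}$ satisfies
\[
r_k\le s_k\le\min\{\ell_k,\ r_{k-1}/(k+1)\}.
\]
This is possible because $0<m<d$. Let $F_k$ be a maximal subset of the ball
$\Delta_k:=B_{s_k}((z_k,0))$ whose points have mutual distances greater than
$r_k$. Then
\[
\Delta_k\subset(F_k)_{\oplus r_k},\qquad
\#F_k\le(3s_k/r_k)^d=3^d\varepsilon_kr_k^{-n}.
\]
Put $Z_0:=[0,1]^n\times\{0\}$ and $Z:=Z_0\cup\bigcup_kF_k$. This set is compact,
and it differs from $Z_0$ by a countable set.

\emph{Minkowski content.} For $r_{k+1}<r\le r_k$,
\[
|Z_{\oplus r}|\le|(Z_0)_{\oplus(r+s_{k+2})}|+b_d(s_{k+1}+r)^d
+3^db_d\,r^m\sum_{j=1}^k\varepsilon_j(r/r_j)^n .
\]
The first term is $(1+o(1))b_mr^m$, since $s_{k+2}\le r/k$. The second is
$o(r^m)$, since $s_{k+1}^d\le\varepsilon_{k+1}r^m$. The third is $o(r^m)$,
since $r/r_j\le2^{j-k}$ and $\varepsilon_j\to0$. So $Z$ has Minkowski content
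$1$, and $|Z_{\oplus r}\setminus(Z_0)_{\oplus r}|=o(r^m)$.

\emph{Weak formula.} The mean measure of $\Theta$ has the density
$\lambda(x)=\int_{Z_0}f(x-z)\,\h^n(\D z)$, which is bounded because $\phi(|y'|)$
is locally integrable on $\R^n$. The function $z\mapsto\pr(X+z\in A)$ is bounded
and continuous, so
\[
\int_Ap_r=\frac1{b_mr^m}\int_{Z_{\oplus r}}\pr(X+z\in A)\,\D z
\longrightarrow\int_{Z_0}\pr(X+z\in A)\,\h^n(\D z)=\int_A\lambda .
\]

\emph{Divergence.} Let $x\in[0,1]^d$. There are infinitely many $k$ with
$x'\in I_k$. For these $k$, the ball $x-\Delta_k$ lies in
$[-2,2]^d\cap\{|y'|\le2\ell_k\}$. Therefore
\[
\pr(x\in\Theta_{\oplus r_k})\ge\pr(X\in x-\Delta_k)
\ge c_\phi\,\phi(2\ell_k)\,b_ds_k^d=c_\phi b_d\,\varepsilon_k^{-1}r_k^m ,
\]
and $p_{r_k}(x)\to\infty$ along these indices.
\end{proof}

The function $\phi$ may grow arbitrarily slowly. For instance, $f$ may belong to
$L^q$ for all $q<\infty$. So the boundedness of the intensity in Corollary
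\ref{corgg}(b) cannot be replaced by an $L^q$ condition. Condition (P), on the
other hand, is not necessary for \eqref{aim}. By Corollary \ref{corACV} the
grain $Z$ above violates it, and yet Corollary \ref{corgg}(b) applies to $X+Z$
whenever $X$ has a bounded density.

\section{Mean surface density and spherical contact distribution}\label{sec4}

From now on $n=d-1$, and $\Theta$ may have positive volume. Condition (H) says
that $\partial^*\Theta$ and $\Theta\cap\Theta^0$ are countably
$\h^{d-1}$-rectifiable and have locally finite mean measure. It requires nothing
of $\partial\Theta\cap\Theta^1$. We put
\[
\lambda^*:=\Der\E[\h^{d-1}|_{\partial^*\Theta}],\qquad
\lambda^0:=\Der\E[\h^{d-1}|_{\Theta\cap\Theta^0}].
\]
For a.e.\ $x$, the measure $\hat\lambda_x$ gives mass $\lambda^*(x)$ to the
elements of $\T$ for which $H$ is a half-space, and mass $\lambda^0(x)$ to
those for which $H$ is empty. Villa's formula for the outer Minkowski content
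\cite{V09} suggests the value $\lambda^*+2\lambda^0$ for the specific area. This
value was obtained for one-grain sets in \cite[Theorem 18]{V14}.

\subsection{$d$-dimensional densities}

The measure $\rho_{x,r}$ does not record whether $x\in\Theta$. We show that
this can be read, with a small error, from the volume fraction
$\theta(x,s):=|\Theta\cap B_s(x)|/(b_ds^d)$.

\begin{lemma}\label{holes}
Under {\rm(H)}, for a.e.\ $x$ there is $M(x)<\infty$ such that, for all
$s\in(0,1]$,
\[
\pr\bigl(x\notin\Theta,\ \theta(x,s)\ge\tfrac12\bigr)
+\pr\bigl(x\in\Theta,\ \theta(x,s)\le\tfrac12\bigr)\le M(x)\,s .
\]
\end{lemma}

\begin{proof}
Since $|\Gamma|=0$, a.e.\ $x$ satisfies $\pr(x\in\Gamma)=0$. For such $x$,
$\theta(x,t)\to\1_\Theta(x)$ a.s.\ as $t\da0$. On each of the two disjoint
events, continuity then provides $t\in(0,s]$ with $\theta(x,t)=1/2$. Choose
$j\ge0$ with $2^{-j-1}s<t\le2^{-j}s$. By \eqref{iso},
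$\mu(B_{2^{-j}s}(x))\ge c_d(2^{-j}s)^{d-1}$ for a dimensional constant $c_d>0$.
By Markov's inequality, the sum of the two probabilities is at most
\[
c_d^{-1}\sum_{j\ge0}2^{-j}s\,\sup_{0<t\le1}t^{-d}\,\E\mu(B_t(x)),
\]
and the supremum is finite for a.e.\ $x$.
\end{proof}

\subsection{Specific area and mean surface density}

\begin{theorem}\label{thsigma}
Let $\Theta$ satisfy {\rm(H)} with $n=d-1$. Then
\[
\liminf_{r\da0}\frac{\pr(x\in\Theta_{\oplus r}\setminus\Theta)}r
\ge\lambda^*(x)+2\lambda^0(x)\qquad\text{for a.e. }x .
\]
For every Borel set $W$, each of the conditions {\rm(D)} and {\rm(D$_0$)} on
$W$ is necessary and sufficient for the limit \eqref{specific} to exist and
satisfy
\begin{equation}\label{sigma}
\sigma_\Theta(x)=\lambda^*(x)+2\lambda^0(x)\qquad\text{for a.e. }x\in W .
\end{equation}
\end{theorem}

\begin{proof}
Write $\bar\lambda:=\lambda^*(x)+2\lambda^0(x)$, and let $\delta\in(0,1)$.

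\emph{Lower bound and necessity.} The set
\[
\mathcal G:=\{\nu(U_1)>0,\ \nu(U_2)>b_n,\ \rho(B_\delta)<b_d\delta^d/2\}
\]
is open. For $u\in T^\perp$, the pair $\tau+u$ belongs to $\mathcal G$ exactly
when $|u|<1$ and the origin is not in the closure of $H+u$. Hence
$\Pi_x(\mathcal G)=\bar\lambda$. If $\xi_{x,r}\in\mathcal G$, then
$x\in\Theta_{\oplus r}$, $\mu(B_{2r}(x))>b_nr^n$ and $\theta(x,\delta r)<1/2$.
By Proposition \ref{blow}(a) and Lemma \ref{holes},
\[
\liminf_{r\da0}r^{-1}\,\pr\bigl(x\in\Theta_{\oplus r}\setminus\Theta,\
\mu(B_{2r}(x))>b_nr^n\bigr)\ge\bar\lambda-M(x)\delta .
\]
Letting $\delta\da0$ gives the first assertion. By subtraction, it also shows
that \eqref{sigma} implies (D$_0$), and hence (D).

\emph{Sufficiency.} Assume (D). Given $\varepsilon>0$, take $c$ and
$\mathcal A_r$ from Lemma \ref{dust} with $C=B_1$. Put $R:=1+2\delta$, and
choose $c'\in(0,c]$ such that
\[
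(\kappa c')^{d/(d-1)}<\min\{c,\ b_d\delta^d/2\}.
\]
We split the event $\{x\in\Theta_{\oplus r}\setminus\Theta\}$ into three parts.

In the first part, $\theta(x,\delta r)\ge1/2$. By Lemma \ref{holes}, its
probability is at most $M(x)\delta r$.

In the second part, $\theta(x,\delta r)<1/2$ and $\mu_{x,r}(B_R)\ge c'$. Then
$\xi_{x,r}$ lies in the closed set
\[
\mathcal F:=\{\nu(B_R)\ge c',\ \rho(U_\delta)\le b_d\delta^d/2\},
\]
and the same computation as for $\mathcal G$ gives
$\Pi_x(\mathcal F)\le R\bar\lambda$.

In the third part, $\theta(x,\delta r)<1/2$ and $\mu_{x,r}(B_R)<c'$. The
complement of $(\Theta-x)/r$ then has volume greater than $b_d\delta^d/2$ in
$U_R$. So \eqref{iso} forces $\rho_{x,r}(U_R)\le c$, and $\mathcal A_r$ occurs.

By Proposition \ref{blow}(b) and Lemma \ref{dust},
\[
\limsup_{r\da0}r^{-1}\,\pr(x\in\Theta_{\oplus r}\setminus\Theta)
\le M(x)\delta+(1+2\delta)\bar\lambda+\varepsilon .
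\]
Letting $\varepsilon,\delta\da0$ completes the proof.
\end{proof}

The two sufficient conditions below are stochastic versions of density
conditions used for the outer Minkowski content of deterministic sets; compare
\cite{V09}.

\begin{corollary}\label{corsigma}
Formula \eqref{sigma} holds with $W=\R^d$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] The boundary $\partial\Theta$ is countably $\h^{d-1}$-rectifiable
and has locally finite mean measure, and {\rm(P)} holds with $n=d-1$.
\item[\rm(b)] The measure $\E[\h^{d-1}|_{\partial^*\Theta}]$ is locally finite,
and there are constants $\gamma,r_0>0$ such that a.s.\
$|\Theta\cap B_r(y)|\ge\gamma r^d$ for all $y\in\partial\Theta$ and $r<r_0$. In
this case $\sigma_\Theta=\lambda^*$ a.e.
\end{itemize}
\end{corollary}

\begin{proof}
Case (a) follows from Lemma \ref{select}. In case (b) we have
$\Theta\cap\Theta^0=\varnothing$, so (H) follows from (F2). We verify (D) with
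$\eta=\mu$ and $L=2$.

Let $c$ be so small that $v:=(\kappa c)^{d/(d-1)}<\min\{\gamma,b_d/2\}$, and let
$r<\min\{r_0,1\}$. Suppose that $x\in\Theta_{\oplus r}\setminus\Theta$ and
$\mu(B_{2r}(x))<cr^{d-1}$. Then $|\Theta\cap B_{2r}(x)|\ge\gamma r^d$, so
\eqref{iso} gives $|B_{2r}(x)\setminus\Theta|\le vr^d$. Hence
$\theta(x,\delta r)\ge1/2$ for $\delta:=(2v/b_d)^{1/d}$. By Lemma \ref{holes},
the event in (D) has probability at most $M(x)\delta r$, and $\delta\to0$ as
$c\to0$.
\end{proof}

An explicit expression for the specific area of germ-grain models other than
Boolean models is left open in \cite[Section 4.2]{V14}. One can be given in
terms of the reduced Palm distributions $\pr^!_{y,s}$ of $\Phi$. For convex
grains, formulas of this kind go back to Hug and Last \cite{HL}.

\begin{corollary}
Let $\Theta$ be a germ-grain model whose second factorial moment measure has the
form \eqref{nu2}. Suppose that the sets $\partial Z(s)$ are countably
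$\h^{d-1}$-rectifiable and satisfy condition {\rm(a)} of Corollary \ref{corgg}
with $n=d-1$. Put $w_s:=\1_{\partial^*Z(s)}+2\cdot\1_{Z(s)^0}$. Then, for a.e.\
$x$,
\[
\sigma_\Theta(x)=\int_\K\int_{\partial Z(s)}w_s(z)\,f(x-z,s)\,
\pr^!_{x-z,s}(x\notin\Theta)\,\h^{d-1}(\D z)\,Q(\D s).
\]
\end{corollary}

\begin{proof}
By local finiteness, $\partial\Theta$ lies in the union of the grain boundaries.
As in the proof of Corollary \ref{corgg}, conditions (H) and (D) hold, and
distinct grain boundaries meet in $\h^{d-1}$-null sets.

Consider a point which lies on the boundary of exactly one grain. If it belongs
to another grain, it is interior to $\Theta$. If it does not, then $\Theta$
coincides near that point with the first grain. Let $\Theta_{y,s}$ be the union
of all grains except $y+Z(s)$. For Borel sets $A$ we obtain
\begin{multline*}
\h^{d-1}(\partial^*\Theta\cap A)+2\h^{d-1}(\Theta\cap\Theta^0\cap A)\\
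=\sum_{(y,s)\in\Phi}\int_{\partial Z(s)}w_s(z)\,
\1_{A\setminus\Theta_{y,s}}(y+z)\,\h^{d-1}(\D z).
\end{multline*}
Take expectations by the refined Campbell formula, substitute $x=y+z$, and use
\eqref{sigma}.
\end{proof}

The Palm probability equals $\pr(x\notin\Theta)$ for a Boolean model and $1$ for
a one-grain set. These are the two cases computed in \cite{V14}.

\subsection{The spherical contact distribution function}

When $\pr(x\notin\Theta)>0$, put
$H_\Theta(r,x):=\pr(x\in\Theta_{\oplus r}\mid x\notin\Theta)$. Under (H) and
(D), Theorem \ref{thsigma} shows that the right derivative of
$H_\Theta(\cdot,x)$ at $0$ equals
$(\lambda^*(x)+2\lambda^0(x))/\pr(x\notin\Theta)$ for a.e.\ such $x\in W$. At
positive radii no assumption on $\Theta$ is needed. Related results on parallel
volumes and on stationary sets can be found in \cite{HLW}.

\begin{corollary}
Let $\Theta$ be any random closed set, and let $t>0$. For a.e.\ $x$ with
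$\pr(x\notin\Theta)>0$, the right derivative of $H_\Theta(\cdot,x)$ at $t$
exists and equals
\[
\frac{\Der\E[\h^{d-1}|_{\partial^*(\Theta_{\oplus t})}](x)}
{\pr(x\notin\Theta)} .
\]
\end{corollary}

\begin{proof}
Since $(\Theta_{\oplus t})_{\oplus r}=\Theta_{\oplus(t+r)}$, it suffices to show
that $\Theta_{\oplus t}$ satisfies the hypotheses of Corollary
\ref{corsigma}(b). It is a union of balls of radius $t$, so the volume bound
holds with $\gamma=2^{-d}b_d$ and $r_0=t$.

To bound the perimeter, tile $\R^d$ by closed cubes of diameter $t/2$. Let $S$
be a non-empty intersection of $\Theta$ with one of the cubes, let $a\in S$, and
put $A:=S_{\oplus t}$. Since $S\subset B_{t/2}(a)$, we have
$A_{\oplus\varepsilon}\subset a+(1+2\varepsilon/t)(A-a)$. By lower
semicontinuity of the total variation, applied to the functions
$(1-\operatorname{dist}(\cdot,A)/\varepsilon)^+$, the perimeter of $A$ is at
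most
\[
\liminf_{\varepsilon\da0}\frac{|A_{\oplus\varepsilon}\setminus A|}\varepsilon
\le\frac{2d}t\,|A|\le\frac{2d}t\,b_d\,(3t/2)^d .
\]
The set $\Theta_{\oplus t}$ is the union of these sets $A$, and a bounded number
of them meet any given ball. By subadditivity, its perimeter in that ball is
bounded by a deterministic constant.
\end{proof}

\end{document}
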